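\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bi}{\mathbf i}
\newcommand{\ba}{\bar\alpha}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Cluster structures on symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the symmetric spaces $X=G/K$ of a simply connected semisimple complex group $G$, with the Poisson structure $\pi_X$ induced by the standard $r$-matrix. From the Satake diagram of $X$ and a reduced word we construct an explicit seed. If $X$ is irreducible and is not Hermitian of non-tube type, we prove that the upper cluster algebra of this seed is $\C[X]$ and that the cluster structure is compatible with $\pi_X$. For the three remaining families, we prove that the upper cluster algebra, with one scalar coefficient, is the Cox ring $\C[G/[K,K]]$, whose part of degree zero is $\C[X]$. The proofs transfer the cluster structure of a Schubert cell to $X$ along a Poisson birational quasi-isomorphism.
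\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}
Fomin and Zelevinsky defined cluster algebras~\cite{FZ} with dual canonical bases and total positivity in mind, and the coordinate ring of a simply connected simple group $G_1$ is one of the basic examples. Such a group is also the symmetric space $(G_1\times G_1)/G_1$. Several of its structures are known to extend to all symmetric spaces, among them the standard Poisson structure~\cite{EL} and the dual canonical basis~\cite{BS}. In this paper we extend the cluster structure.

We call a cluster structure on an affine variety $V$ \emph{complete} if its upper cluster algebra, with the frozen variables not inverted, is $\C[V]$. It is \emph{compatible} with a Poisson bracket if every extended cluster is log-canonical.

\paragraph{The problem.} Let $G$ be a simply connected semisimple complex group, $\theta$ an involution of $G$, and $K=G^\theta$.
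\begin{quote}
\emph{Does $X=G/K$ carry a complete cluster structure compatible with its standard Poisson structure?}
\end{quote}
The following cases were known.
\begin{enumerate}[1)]
\item For a group, the seeds are due to Berenstein, Fomin and Zelevinsky~\cite{BFZ}, and completeness in all types to Qin and Yakimov~\cite{QY}.
\item The closest work is that of Ye~\cite{Ye}, who constructed compatible cluster structures on $\SL_n/\SO_n$ and on a family of its subvarieties.
\item The spaces $\SL_n$, $\SL_n/\SO_n$, $\SL_{2n}/\Sp_{2n}$, $E_6/F_4$ and the spheres are level sets of the norm of a Jordan algebra. They lie in Schubert cells, and so inherit cluster structures from~\cite{GLS,GY}.
\end{enumerate}
We know of no earlier result for a general $X$, or even for $G_2/\SO_4$. We answer the question affirmatively for every irreducible $X$ other than the Hermitian spaces of non-tube type. For those, we construct a complete cluster structure on the Cox ring of $X$, and compatibility holds for the monomials that are functions on $X$. We do not decide whether the cluster algebra itself equals the upper cluster algebra, and we do not treat the subvarieties studied by Ye.

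\paragraph{The method.} We use the approach of Gekhtman and Voloshyn~\cite{GV} to Poisson duals of $\SL_n$; see also~\cite{Vo}. They pass from the standard Poisson structure to an arbitrary Belavin--Drinfeld one by a \emph{Poisson birational quasi-isomorphism}. This is a birational Poisson map that becomes an isomorphism once a few \emph{marked} variables are inverted, and that changes the other variables by monomials in the marked ones. The marked variables are frozen on one side and mutable on the other. Compatibility, completeness and the toric action then have to be checked only at the marked variables.

Symmetric spaces fit this pattern. The open Borel orbit in $X$ is the product of a Schubert cell and a torus. Its inclusion $\cQ$ into $X$ is a Poisson birational quasi-isomorphism, whose marked variables are the equations of the Borel-stable divisors. In~\cite{GV} the marked variables are handled by determinantal identities. Here we find their exchange relations in a subgroup $\SL_2$, $\SL_2\times\SL_2$ or $\SL_3$, and we use the Poisson bracket to show that each mutation covers the corresponding divisor.

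\paragraph{Other sources.} Clearing denominators to extend a seed from an open subset is studied by Francone~\cite{Fr}, who keeps the boundary equations frozen. Reading an exchange matrix off a Poisson bracket goes back to~\cite{GSV}. The view of a mutation as an added divisor is that of~\cite{GHK}, and Hamiltonian and toric vector fields are used together on cluster varieties in~\cite{MNTY}. The analysis of Borel orbits by minimal parabolic subgroups follows~\cite{RS}. On the dual side, Song~\cite{So} gave cluster realizations of $\imath$quantum groups.

\paragraph{Organization of the paper.} Section~\ref{s:constr} describes the seed and Section~\ref{s:main} states the results. Section~\ref{s:back} collects the facts that we quote. Section~\ref{s:poiss} treats the Poisson properties of $\cQ$, and Section~\ref{s:marked} the marked variables. The theorems are proved in Section~\ref{s:proofs}. Appendix~\ref{s:ex} contains examples.

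\subsection{Construction of $\cC(\bi)$}\label{s:constr}
From now on $X$ is irreducible: either $G$ is simple and $\theta\ne\mathrm{id}$, or $G=G_1\times G_1$ with $G_1$ simple and $\theta$ exchanging the factors. A general $X$ is a product of such spaces. We write $o$ for the base point.

\paragraph{Notation.} Choose a $\theta$-stable maximal torus $T$ containing a maximal $\theta$-split torus. Choose a Borel subgroup $B=TU$ such that $\theta$ either fixes a positive root or makes it negative. Let $\alpha_j$ and $\omega_j$, $j\in I$, be the simple roots and fundamental weights. Let $\Phi_\bullet$ be the system of roots fixed by $\theta$, and $w_\bullet$ the longest element of its Weyl group. A node $i$ is \emph{white} if $\alpha_i\notin\Phi_\bullet$. For a white node put
\[
\ba_i:=-\theta(\alpha_i)=w_\bullet\alpha_{\tau i},\qquad \sigma_i:=\alpha_i+\ba_i,
\]
where $\tau$ is the involution of the Satake diagram.

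Let $N\subset U$ be the subgroup with roots $\Phi^+\setminus\Phi_\bullet$. Put $A:=T/T^\theta$, and let $\Xi$ be the character lattice of $A$. The map
\[
\cQ:N\times A\to X,\qquad (u,a)\mapsto ua\,o,
\]
is an isomorphism onto the open $B$-orbit $X^\circ$. We use it to view functions on $N$ as functions on $X^\circ$. For $\lambda\in\Xi$ we put $e^\lambda(ua\,o):=\lambda(a)$.

\paragraph{Types of nodes.} A white node $i$ has \emph{type I} if $\ba_i=\alpha_i$, \emph{type II} if $\langle\ba_i,\alpha_i^\vee\rangle=0$, and \emph{type III} if $\langle\ba_i,\alpha_i^\vee\rangle=-1$. Put
\[
\varpi_i:=\begin{cases}2\omega_i&\text{in type I},\\ \omega_i+\omega_{\tau i}&\text{if }\tau i\ne i,\\ \omega_i&\text{otherwise.}\end{cases}
\]
A node of type III with $\tau i\neq i$ is \emph{exceptional}, and so is a space $X$ that has such a node. The exceptional spaces are the Hermitian spaces of non-tube type: AIII with $p\ne q$, DIII of odd rank, and EIII. Each has one pair of exceptional nodes.

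Let $\cM$ be the set of white nodes, in which $i$ and $\tau i$ are identified when they have type II. Let $P_i\supset B$ be the minimal parabolic subgroup of $\alpha_i$, and let $D_i$ be the closure of $P_i\,o\setminus X^\circ$. We will see that $D_i$ is a divisor.

\paragraph{The $f$-functions.} If $X$ is not exceptional, put $\hat X:=X$ and $f_i:=e^{-\varpi_i}$ for $i\in\cM$. If $X$ has exceptional nodes $i_0$ and $\tau i_0$, put
\[
\hat X:=\Spec\bigoplus_{n\in\mathbb Z}H^0(X,\mathcal O(nD_{i_0})).
\]
This is a $\C^*$-torsor over $X$, and we call $n$ the \emph{degree}. In this case $f_{i_0}$ is the canonical section of $\mathcal O(D_{i_0})$, $f_{\tau i_0}:=e^{-\varpi_{i_0}}/f_{i_0}$, and $f_i:=e^{-\varpi_i}$ for the other $i\in\cM$. The $f_i$ are the marked variables.

\paragraph{The $x$-functions.} Fix a reduced word $\bi=(i_1,\dots,i_\ell)$ of $w_\bullet w_0$, and put
\[
w_k:=s_{i_1}\cdots s_{i_k},\qquad \beta_k:=w_{k-1}\alpha_{i_k},\qquad \mu_k:=w_k\omega_{i_k}.
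\]
The $\beta_k$ are the roots of $N$, and we order these roots by $k$. Let $k^-$ and $k^+$ be the previous and the next occurrence of $i_k$ in $\bi$. Using generalized minors, set
\[
\tilde x_k:=\Delta_{\omega_{i_k},\mu_k}|_N,\qquad z_k:=\tilde x_k/\tilde x_{k^-},
\]
where $\tilde x_{k^-}:=1$ if $k^-$ does not exist. We also write $z[\beta_k]$ for $z_k$. With $[a]_+:=\max(a,0)$, define
\begin{equation}\label{eq:n}
n_i(\mu):=\begin{cases}
[-\langle\mu,\alpha_i^\vee\rangle]_+&\text{in type I},\\
[-\langle\mu,\alpha_i^\vee\rangle]_++[-\langle\mu,\ba_i^\vee\rangle]_+&\text{in type II},\\
\max\big(0,-\langle\mu,\alpha_i^\vee\rangle,-\langle\mu,\alpha_i^\vee+\ba_i^\vee\rangle\big)&\text{in type III},
\end{cases}
\end{equation}
and set
\[
x_k:=\tilde x_k\prod_{i\in\cM}f_i^{\,n_i(\mu_k)}.
\]

\paragraph{Initial extended cluster.} It consists of $x_1,\dots,x_\ell$ and the $f_i$, $i\in\cM$. The frozen variables are the $x_k$ for which $k^+$ does not exist. All the $f_i$ are mutable.

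\paragraph{Exchange matrix.} For a mutable variable $\psi$, the entry $b_{\psi\phi}$ is the exponent of $\phi$ in the following monomial $y(\psi)$:
\begin{align}
y(x_k)&:=z_k^{-1}z_{k^+}^{-1}\prod_{k<l<k^+}z_l^{-\langle\alpha_{i_k},\alpha_{i_l}^\vee\rangle},\label{eq:yx}\\
y(f_i)&:=\begin{cases}z[\sigma_i]\,e^{-\sigma_i}&\text{if $i$ has type III and $\ba_i$ precedes $\alpha_i$},\\
z[\alpha_i]\,z[\ba_i]\,e^{-\sigma_i}&\text{otherwise.}\end{cases}\label{eq:yf}
\end{align}

\paragraph{Normalization.} By Proposition~\ref{p:marked} below, $y(f_i)$ equals a nonzero constant $c_i$ on $D_i$. The $\sigma_i$ of different $\tau$-orbits are linearly independent. We may therefore multiply the functions $e^\lambda$ by a character of $\Xi$ so that $c_i=-1$ for every $i\ne\tau i_0$.

If $y(\psi)=M_+/M_-$ with coprime monomials $M_\pm$, the exchange relation is $\psi\psi'=M_++M_-$. There is one exception: for $\psi=f_{\tau i_0}$ it is $\psi\psi'=M_++\epsilon M_-$, where $\epsilon:=-c_{\tau i_0}$. Under mutations, $\epsilon$ is treated as a frozen variable that has been specialized to a number. We denote the resulting cluster structure by $\cC(\bi)$.

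\paragraph{The Poisson bracket.} Fix a $\theta$-invariant and $G$-invariant nondegenerate form $(\cdot,\cdot)$ on $\mathfrak g$, rational and positive on the weights. Let
\[
r=\sum_{\alpha>0}(e_\alpha\otimes e_{-\alpha}-e_{-\alpha}\otimes e_\alpha),\qquad (e_\alpha,e_{-\alpha})=1 .
\]
The bivector $\pi_X$ is the image of $r$ under the action of $\mathfrak g$ on $X$.

\subsection{Main results}\label{s:main}
The first two statements say that $\cQ$ is a Poisson birational quasi-isomorphism. They are proved in Sections~\ref{s:poiss} and~\ref{s:marked}. For log-canonical functions we write $\{m,n\}=\Omega(m,n)\,mn$.

\begin{proposition}\label{p:poiss}
The bivector $\pi_X$ is Poisson. The functions $z_k$ and $e^\lambda$ are log-canonical, with
\begin{equation}\label{eq:omega}
\Omega(e^\lambda,e^{\lambda'})=0,\qquad \Omega(e^\lambda,z_k)=(\lambda,\beta_k),\qquad \Omega(z_j,z_k)=-(\beta_j,\beta_k)\quad(j<k).
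\end{equation}
\end{proposition}

\begin{proposition}\label{p:marked}
The following statements hold:
\begin{enumerate}[1)]
\item $X\setminus X^\circ=\bigcup_{i\in\cM}D_i$, and the $D_i$ are divisors without common components. The divisor of $f_i$ is the pullback of $D_i$ to $\hat X$;
\item Each $\tilde x_k$ has a pole of order exactly $n_i(\mu_k)$ along every component of $D_i$;
\item The monomial $y(f_i)$ equals a nonzero constant on $D_i$;
\item Either $y(f_i)$ is a primitive monomial and $D_i$ is irreducible, or $i$ has type I and $y(f_i)=y_0^2$ with $y_0$ primitive. In the second case $D_i$ has two components, on which $y_0$ takes opposite values.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{t:main}
Suppose that $X$ is not exceptional. The cluster structure $\cC(\bi)$ has the following properties:
\begin{enumerate}[1)]
\item It has $\operatorname{rank}G$ frozen variables, and its exchange matrix has full rank and a skew-symmetrizable principal part;
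\item It is complete: its upper cluster algebra is $\C[X]$;
\item The torus $T$ induces a global toric action of rank $\operatorname{rank}G$;
\item It is compatible with $\pi_X$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:exc}
Suppose that $X$ is exceptional. Then $\hat X\cong G/[K,K]$, and $\cC(\bi)$ has the following properties:
\begin{enumerate}[1)]
\item The principal part of its exchange matrix is skew-symmetrizable;
\item Its upper cluster algebra is $\C[\hat X]$, and the part of degree zero is $\C[X]$;
\item All its variables are homogeneous prime elements of $\C[\hat X]$;
\item In every extended cluster, the Laurent monomials of degree zero are log-canonical for $\pi_X$.
\end{enumerate}
\end{theorem}

\section{Background}\label{s:back}
\subsection{Symmetric spaces}\label{s:sym}
Besides the description of $X^\circ$ given above, we use the following standard facts; see \cite{Ar,Vu} and \cite[\S26]{Ti}.
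\begin{enumerate}[(S1)]
\item The involution $\theta$ acts trivially on the root subgroups of $\Phi_\bullet$.
\item For a white node $i$, the difference $\ba_i-\alpha_i$ is not a root. Hence $i$ has one of the three types. There is a homomorphism $G_i\to G$, with $G_i=\SL_2$, $\SL_2\times\SL_2$ or $\SL_3$ respectively, for which $\alpha_i$ and $\ba_i$ are the simple roots of $G_i$.
\item Take one white node $i$ from each $\tau$-orbit. Then the $\varpi_i$ form a basis of $\Xi$, and the $\sigma_i\in\Xi$ are linearly independent. Every $\lambda\in\Xi$ satisfies $\theta\lambda=-\lambda$.
\item If $i$ has type II and $\tau i\ne i$, then $\ba_i=\alpha_{\tau i}$. An exceptional space has no node of type I.
\item The map $\xi:X\to G$, $gK\mapsto g\theta(g)^{-1}$, is injective.
\item The group $K$ is connected, and $\operatorname{Pic}X$ is its character group.
\end{enumerate}

\subsection{Cluster algebras}\label{s:clus}
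For a seed $\Sigma$, let $\cL(\Sigma)$ be the ring of Laurent polynomials in its mutable variables, with coefficients polynomial in the frozen ones. Let $\mathbb T(\Sigma)$ be the torus with all variables of $\Sigma$ as coordinates. Write $\Sigma_\psi$ for the mutation of $\Sigma$ at $\psi$, and $Q_\psi$ for the exchange binomial. The \emph{upper cluster algebra} is the intersection of the rings $\cL(\Sigma)$ over all seeds. The \emph{upper bound} of $\Sigma$ is $\cL(\Sigma)\cap\bigcap_\psi\cL(\Sigma_\psi)$. We quote the following results.
\begin{enumerate}[(C1)]
\item Every cluster variable lies in $\cL(\Sigma)$ for every $\Sigma$ \cite{FZ}.
\item If the exchange matrix has full rank, the upper bound equals the upper cluster algebra; see \cite[Corollary 1.9]{BFZ} and, for this ground ring, \cite[Theorem 3.11]{GSVd}.
\item Suppose that a seed is log-canonical and $\Omega(y(\psi),\phi)=d_\psi\delta_{\psi\phi}$ with $d_\psi>0$, for all mutable $\psi$ and all $\phi$. Then every seed is log-canonical \cite{GSV}.
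\item If a torus rescales the variables of a seed and fixes all $y(\psi)$, then it rescales the variables of every seed \cite{GSV}.
\end{enumerate}
The ring $\cL(\Sigma_\psi)$ is factorial, and $\cL(\Sigma)\subset\cL(\Sigma_\psi)[Q_\psi^{-1}]$. No frozen variable divides $Q_\psi$. Therefore, for $g\in\cL(\Sigma)$,
\begin{equation}\label{eq:crit}
g\in\cL(\Sigma_\psi)\iff g\text{ has no pole along }\{Q_\psi=0\}\subset\mathbb T(\Sigma_\psi).
\end{equation}

\subsection{Schubert cells}
The next theorem is due to Geiss, Leclerc and Schr\"oer~\cite{GLS} in the simply laced case, and to Goodearl and Yakimov~\cite{GY} in general.

\begin{theorem}\label{t:schub}
The functions $\tilde x_k$ are irreducible in $\C[N]$. Together with the monomials~\eqref{eq:yx} they form a seed of full rank, whose upper cluster algebra is $\C[N]$. The frozen variables are the $\tilde x_k$ for which $k^+$ does not exist.
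\end{theorem}

\section{Poisson properties of the map $\cQ$}\label{s:poiss}
We first lift the $\tilde x_k$ to $U$. Let $U_\bullet\subset U$ be the subgroup with roots in $\Phi_\bullet$, and let $v_\mu$ denote an extremal vector of weight $\mu$. If $\gamma\in\Phi_\bullet^+$, then $w_k^{-1}\gamma>0$, so $U_\bullet$ fixes $v_{\mu_k}$. Since $U=NU_\bullet$ and $U_\bullet\subset K$ is normalized by $T$,
\begin{equation}\label{eq:lift}
\tilde x_k(ua\,o)=\Delta_{\omega_{i_k},\mu_k}(u)=\langle v^*_{\omega_{i_k}},u\,v_{\mu_k}\rangle,\qquad u\in U,\ a\in T.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:poiss}]
Write $r=r_\bullet+r'$, where $r_\bullet$ is the sum over $\Phi_\bullet^+$. Then $r_\bullet\in\mathfrak k\wedge\mathfrak k$ and $(\theta\otimes\theta)r'=-r'$. Hence $r\in\mathfrak k\wedge\mathfrak g$, and the left-invariant bivector $r^L$ projects to zero on $X$. So the standard Poisson bivector $r^R-r^L$ of $G$ projects to $\pi_X$. As $B$ is a Poisson subgroup, the orbit map $B\to X$ is Poisson, and we may compute on $B$.

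For elements $w,w'$ of the Weyl group whose lengths add, and dominant weights $\omega,\omega'$, one has~\cite{KZ}
\[
\Omega(\Delta_{\omega,w\omega},\Delta_{\omega',ww'\omega'})=(\omega,\omega')-(w\omega,ww'\omega').
\]
This includes the characters of $B$, for which $w=1$. By~\eqref{eq:lift}, the function
\[
Z_k:=\Delta_{\omega_{i_k},w_k\omega_{i_k}}/\Delta_{\omega_{i_k},w_{k-1}\omega_{i_k}}
\]
equals $z_ke^{-\beta_k}$ on $B$. The formula gives $\Omega(e^\lambda,e^{\lambda'})=0$ and $\Omega(\Delta_{\omega,w_j\omega},Z_k)=(w_j\omega,\beta_k)$ for $0\le j<k$. Hence $\Omega(e^\lambda,Z_k)=(\lambda,\beta_k)$, and $\Omega(Z_j,Z_k)=-(\beta_j,\beta_k)$ for $j<k$. Substituting $z_k=Z_ke^{\beta_k}$ gives~\eqref{eq:omega}.
\end{proof}

\begin{definition}
A \emph{log-canonical lattice} is a subgroup $\Lambda\subset\C(X)^*$ generated by algebraically independent $T$-eigenfunctions that generate the field $\C(X)$ and are log-canonical, with rational $\Omega$. It is \emph{nondegenerate} if $1$ is its only element of weight zero in the kernel of $\Omega$.
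\end{definition}

Let $\Lambda_0$ be the group generated by the $z_k$ and the $e^\lambda$. It is the group of Laurent monomials of degree zero in the initial extended cluster. For a variable $\psi$ of this cluster, let $v_\psi(m)$ be the exponent of $\psi$ in $m$.

\begin{lemma}\label{l:nondeg}
The lattice $\Lambda_0$ is nondegenerate. For mutable $x_k$, the monomial $y(x_k)$ has weight zero, and $\Omega(y(x_k),\cdot)=(\alpha_{i_k},\alpha_{i_k})\,v_{x_k}$ on $\Lambda_0$.
\end{lemma}
\begin{proof}
Under $x\mapsto hx$, $h\in T$, the functions $z_k$ and $e^\lambda$ have weights $\beta_k$ and $\lambda$. Let $m=e^\lambda\prod z_j^{a_j}$ have weight zero. Then $\lambda=-\sum a_j\beta_j$, and~\eqref{eq:omega} gives
\begin{equation}\label{eq:tri}
\Omega(m,z_l)=-a_l(\beta_l,\beta_l)-2\sum_{j<l}a_j(\beta_j,\beta_l).
\end{equation}
This system is triangular, so $\Omega(m,\cdot)=0$ forces $m=1$.

Now take $m=y(x_k)$. By induction on $l$, we have $\sum_{j<l}a_j\beta_j=w_{l-1}\alpha_{i_k}$ for $k<l\le k^+$. Hence $\sum_ja_j\beta_j=0$, so $m$ has weight zero and commutes with all $e^\lambda$. By~\eqref{eq:tri},
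\[
\Omega(m,z_l)=(\alpha_{i_k},\alpha_{i_k})(\delta_{lk}-\delta_{lk^+})=(\alpha_{i_k},\alpha_{i_k})\,v_{x_k}(z_l).\qedhere
\]
\end{proof}

\section{The marked variables}\label{s:marked}
In this section we prove Proposition~\ref{p:marked}. We fix a white node $i$ and write $\alpha$, $\ba$, $\sigma$ for $\alpha_i$, $\ba_i$, $\sigma_i$.

\subsection{Transversal curves}
\begin{lemma}\label{l:arc}
Every component $D$ of $X\setminus X^\circ$ is a component of some $D_i$. For each component $D$ of $D_i$ there is a curve $p(t)$ with the following properties. The point $p(0)$ lies in the dense $B$-orbit of $D$, the map $(b,t)\mapsto b\,p(t)$ is smooth, and for small $t\ne0$ one has $p(t)=u(t)a(t)\,o$, where
\[
\begin{array}{lll}
\text{type I:}& u(t)=u_\alpha(-s/t),&a(t)=\alpha^\vee(t^{-1/2}),\\
\text{type II:}& u(t)=u_\alpha(-1/t)\,u_{\ba}(-1/t),&a(t)=\alpha^\vee(t^{-1}),\\
\text{type III:}& u(t)=u_\alpha(-1/t)\,u_{\ba}(-1),&a(t)=\alpha^\vee(t^{-1}).
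\end{array}
\]
Here the root subgroups are suitably parametrized. In type I, $s=\pm\sqrt{1-t}$, and each sign gives a component. In types II and III, $D_i$ is irreducible.
\end{lemma}
\begin{proof}
As $X^\circ$ is affine, $D$ is a divisor. It is stable under $B$ and not under $G$, so $P_jD$ is dense for some $j\in I$. Then $D$ meets the open set $P_j\,o$. By (S1), $P_j\,o=X^\circ$ unless $j$ is white. This proves the first claim.

The orbit map $P_i\to X$ is smooth. The line $B\backslash P_i$ is covered by the two charts given by
\[
u_{-\alpha}(s)\qquad\text{and}\qquad q(t):=\begin{pmatrix}0&-1\\1&t\end{pmatrix}=u_\alpha(-1/t)\,\alpha^\vee(1/t)\,u_{-\alpha}(1/t)
\]
in the $\SL_2$ of $\alpha$. It remains to find the points of this line that send $o$ outside $X^\circ$.

\emph{Type I.} Parametrize so that $\theta(u_{-\alpha}(s))=u_\alpha(s)$. For $t=1-s^2\neq0$,
\[
\xi(u_{-\alpha}(s)\,o)=\begin{pmatrix}1&-s\\ s&1-s^2\end{pmatrix}=\xi\big(u_\alpha(-s/t)\,\alpha^\vee(t^{-1/2})\,o\big).
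\]
Also $\xi(q(0)\,o)=\alpha^\vee(-1)\in\xi(T\,o)$. By (S5), only the points $s=\pm1$ can send $o$ outside $X^\circ$. They do so, since $e^{-\varpi_i}$ tends to zero there.

\emph{Types II and III.} Put $u_{\ba}(s):=\theta(u_{-\alpha}(s))$. By (S2), $u_{-\alpha}(s)$ and $u_{\ba}(s)$ commute, so their product lies in $K$. Hence $u_{-\alpha}(s)\,o=u_{\ba}(-s)\,o\in X^\circ$ for all $s$, and
\[
q(t)\,o=u_\alpha(-1/t)\,\alpha^\vee(1/t)\,u_{\ba}(-1/t)\,o .
\]
Moving $\alpha^\vee(1/t)$ to the right gives the stated formulas. Again $e^{-\varpi_i}$ tends to zero as $t\to0$.
\end{proof}

By the lemma, the order of a function along $D$ is its order in $t$ along $b\,p(t)$ for generic $b\in B$. In particular,
\begin{equation}\label{eq:orde}
\ord_D e^\lambda=\begin{cases}-\frac12\langle\lambda,\alpha^\vee\rangle&\text{in type I},\\ -\langle\lambda,\alpha^\vee\rangle&\text{in types II and III.}\end{cases}
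\end{equation}

\subsection{Proof of Proposition~\ref{p:marked}}
\emph{Part 1).} By~\eqref{eq:orde}, $e^{-\varpi_i}$ vanishes to order one along $D_i$ and $D_{\tau i}$, and is a unit along the other $D_j$. It remains to compare $D_i$ with $D_{\tau i}$ when $\tau i\ne i$.

In type II, the elements $q(0)$ and $\theta(q(0))$ commute and represent $s_\alpha$ and $s_{\ba}$. Their product lies in $K$, so $B\dot s_\alpha o=B\dot s_{\ba}o$. By (S4), $D_i=D_{\tau i}$.

In type III, $\xi$ maps the dense orbit of $D_i$ into the Bruhat cell $Bs_\alpha s_{\ba}\theta(B)$. Suppose that the rotations $s_\alpha s_{\ba}$ attached to $i$ and to $\tau i$ were equal. Then they would act in the same plane, which forces $\ba_i=\alpha_{\tau i}$. But then they are mutually inverse and of order three, a contradiction. So $D_i\ne D_{\tau i}$.

\emph{Part 2).} The functions involved are $T$-eigenfunctions, so we may take $b\in U$ generic. By~\eqref{eq:lift},
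\[
\tilde x_k(b\,p(t))=\langle v^*_{\omega_{i_k}},b\,u(t)\,v_{\mu_k}\rangle .
\]
The covectors $v^*_{\omega_{i_k}}b$ span the dual representation. So the order of $\tilde x_k$ is the order in $t$ of the vector $u(t)v_{\mu_k}$.

An extremal vector $v_\mu$ is also extremal in the irreducible $G_i$-module that it generates. Realize this module as a Cartan product of fundamental modules. Then $v_\mu$ is a product of basis vectors and, for $\SL_3$, of wedges of two basis vectors. The vector $u(t)v_\mu$ is the corresponding product of columns of $u(t)$ and of their wedges, and leading terms multiply.

In each factor $\SL_2$, the columns are $e_1$ and $e_2-(s/t)e_1$, where $s=1$ in type II. This gives the first two lines of~\eqref{eq:n}.

In type III, with $\alpha=\varepsilon_1-\varepsilon_2$ and $\ba=\varepsilon_2-\varepsilon_3$, the columns are
\begin{equation}\label{eq:cols}
g_1=e_1,\qquad g_2=e_2-t^{-1}e_1,\qquad g_3=e_3-e_2+t^{-1}e_1 .
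\end{equation}
The wedges $g_1\wedge g_2$ and $g_1\wedge g_3$ have order zero, and $g_2\wedge g_3=g_2\wedge e_3$ has a simple pole. Let $\mu$ restrict to $(m_1,m_2,m_3)$, with $m_a\ge m_b\ge m_c$. Then
\begin{equation}\label{eq:cartan}
v_\mu=e_a^{\,m_a-m_b}(e_a\wedge e_b)^{m_b-m_c}.
\end{equation}
So the pole has order $\max_jm_j-m_1$, which is the third line of~\eqref{eq:n}.

\emph{Part 3).} The function $z_k$ is the ratio of the values of one covector on $u(t)v_{\mu_k}$ and on $u(t)v_{\mu_k+\beta_k}$. If the leading terms of these two vectors are proportional, the leading term of $z_k$ does not depend on $b$. Note that $\mu_k+\beta_k=w_{k-1}\omega_{i_k}$ pairs to $1$ with $\beta_k^\vee$. This weight is dominant for the positive system obtained by reversing $\beta_1,\dots,\beta_{k-1}$. Below, $\kappa$ and $\kappa'$ denote nonzero constants that do not depend on $b$.

In types I and II, for $\beta_k\in\{\alpha,\ba\}$, the two vectors differ in one factor, where the first column is replaced by the second. So in type I we get $z[\alpha]\sim\kappa s/t$, and in type II we get $z[\alpha]\sim\kappa/t$ and $z[\ba]\sim\kappa'/t$. In both types $e^\sigma=t^{-2}$, up to the normalizing constant. Hence $y(f_i)$ tends to a nonzero constant. In type I, the constant is the same for both signs of $s$.

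In type III we have $e^\sigma=t^{-1}$, again up to a constant. By convexity, $\sigma$ lies between $\alpha$ and $\ba$ in the order of roots. The chamber $(a,b,c)$ of $\mu_k+\beta_k$ in~\eqref{eq:cartan} is as follows.
\begin{itemize}
\item If $\alpha$ precedes $\ba$, it is $(1,2,3)$ for $\beta_k=\alpha$, and $(2,3,1)$ for $\beta_k=\ba$.
\item If $\ba$ precedes $\alpha$, it is $(1,3,2)$ for $\beta_k=\sigma$.
\end{itemize}
In each case $\beta_k=\varepsilon_a-\varepsilon_b$, so the two vectors differ by replacing the single factor $g_a$ with $g_b$. The leading terms of all three columns~\eqref{eq:cols} are multiples of $e_1$. We get $z[\alpha]\sim\kappa/t$ and $z[\ba]\sim\kappa'$ in the first case, and $z[\sigma]\sim\kappa/t$ in the second. So $y(f_i)$ tends to a nonzero constant.

\emph{Part 4).} The $z_k$ and a basis of $\Xi$ form a basis of $\Lambda_0$. In types II and III some $z_k$ enters $y(f_i)$ with exponent one, so $y(f_i)$ is primitive; and $D_i$ is irreducible by Lemma~\ref{l:arc}.

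In type I, $y(f_i)=z[\alpha]^2e^{-2\alpha}$. If $\alpha\in\Xi$, this is the square of $y_0=z[\alpha]e^{-\alpha}$, which takes opposite values for $s\to\pm1$. If $\alpha\notin\Xi$, then $y(f_i)$ is primitive. In that case the two curves give the same divisor: by Part 2) and~\eqref{eq:orde} their divisors have the same orders on $\Lambda_0$, and by Part 3) the same value of $y(f_i)$. So both have the valuation described in Lemma~\ref{l:div} below, whose proof does not use the present part. \qed

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:exc}}\label{s:proofs}
\subsection{Divisors and mutations}
The following lemma identifies a boundary divisor with a divisor on a mutated torus.

\begin{lemma}\label{l:div}
Let $\Lambda$ be a nondegenerate log-canonical lattice such that $\mathbb T=\Spec\C[\Lambda]$ is open in $X$. Let $D$ be a component of $X\setminus\mathbb T$, and $v:=\ord_D|_\Lambda$. Suppose that $y\in\Lambda$, $y\neq1$, equals a constant $c\ne0$ on $D$. Then:
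\begin{enumerate}[1)]
\item $y$ has weight zero, $v\ne0$, and $\Omega(y,\cdot)=d\,v$ for some $d\neq0$;
\item $\Lambda':=\{(y-c)^{-v(n)}n\mid n\in\Lambda\}$ is a nondegenerate log-canonical lattice;
\item $\ord_D$ is the order of vanishing along a component of $\{y=c\}$ in $\mathbb T':=\Spec\C[\Lambda']$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\mathbb T$ is affine and $T$-stable, $D$ is a $T$-stable divisor. So $y$ has weight zero. Let $\mathcal O$ be the local ring of $D$. If $v=0$, then $\C[\Lambda]\subset\mathcal O$ and $D$ meets $\mathbb T$. So we can fix $m\in\Lambda$ with $v(m)>0$.

For $n\in\ker v$, the map $\partial_n:=n^{-1}\{n,\cdot\}$ is a derivation of $\mathcal O$. As $\partial_nm/m$ is constant, $\partial_n$ preserves the maximal ideal. Now $\partial_n(y-c)=\Omega(n,y)\,y$, so $\Omega(n,y)=0$. Thus $\Omega(y,\cdot)=d\,v$, and $d\ne0$ by nondegeneracy. This proves 1).

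Let $e:=\ord_D(y-c)$. By the Leibniz rule, $\{y-c,m\}$ has order at least $e+v(m)-1$. It equals $d\,v(m)\,ym$, which has order $v(m)$. So $e=1$, and every $n':=(y-c)^{-v(n)}n$ is a unit of $\mathcal O$.

The map $n\mapsto n'$ preserves weights. It also preserves $\Omega$, because
\[
\{\log(y-c),\log n\}=d\,v(n)\,\frac y{y-c}
\]
and the two cross terms cancel. Since $y'=y$, the group $\Lambda'$ generates $\C(X)$. This proves 2).

The birational map $X\dashrightarrow\mathbb T'$ is regular at the generic point of $D$. The Hamiltonian vector fields of the $\log n'$ and the vector fields of $T$ are regular there too. They map to invariant vector fields on $\mathbb T'$, which span its Lie algebra by nondegeneracy. So the map is \'etale at the generic point of $D$. Being birational, it is a local isomorphism there. It sends $D$ into $\{y=c\}$, and 3) follows.
\end{proof}

We apply the lemma to a seed $\Sigma$ of homogeneous functions on $\hat X$, taking for $\Lambda$ its monomials of degree zero. Suppose that $v$ is the exponent of a mutable variable $\psi$, that the other variables are units along $D$, and that $Q_\psi$ is a monomial times $y-c$. Then $\Lambda'$ is the group of monomials of degree zero in $\Sigma_\psi$, up to scalars. Moreover,
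\begin{equation}\label{eq:ident}
\ord_D\ \text{ is the order along a component of }\{Q_\psi=0\}\subset\mathbb T(\Sigma_\psi).
\end{equation}
If $\hat X=X$, this is Part 3). In the exceptional case, we pull $D$ back to $\hat X$. Both valuations are $\C^*$-invariant. They agree on $\C(X)$ by Part 3), and on the monomials of $\Sigma$, where both give the exponent of $\psi$. Every homogeneous function is such a monomial times an element of $\C(X)$, so they agree everywhere.

Let $\Sigma_0$ be the initial seed. By Theorem~\ref{t:schub}, $\Spec\C[\Lambda_0]$ is open in $X^\circ$. By Lemma~\ref{l:nondeg} and Parts 1)--3) of Proposition~\ref{p:marked}, the above applies to $\Sigma_0$, $\psi=f_i$ and each component of $D_i$.

\subsection{Compatibility}\label{s:compat}
By Lemma~\ref{l:div}, $\Omega(y(f_i),\cdot)=d\,v_{f_i}$ on $\Lambda_0$ for some $d$. To find $d$, we evaluate on $e^\lambda$. Since $\theta\lambda=-\lambda$, formula~\eqref{eq:omega} gives
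\[
\Omega(y(f_i),e^\lambda)=-(\lambda,\sigma_i)=-2(\lambda,\alpha_i).
\]
Comparing with~\eqref{eq:orde}, we get $d=2(\alpha_i,\alpha_i)$ in type I, and $d=(\alpha_i,\alpha_i)$ otherwise. Together with Lemma~\ref{l:nondeg}, this shows that for every mutable $\psi$,
\begin{equation}\label{eq:compat}
\Omega(y(\psi),\cdot)=d_\psi v_\psi\ \text{ on }\Lambda_0,\qquad d_\psi>0 .
\end{equation}
Evaluating on $y(\phi)$ gives $d_\psi b_{\phi\psi}=-d_\phi b_{\psi\phi}$. So the principal part of the exchange matrix is skew-symmetrizable in all cases.

If $X$ is not exceptional, the variables themselves lie in $\Lambda_0$. Then~\eqref{eq:compat} shows that the exchange matrix has full rank, and (C3) shows that $\cC(\bi)$ is compatible with $\pi_X$.

\subsection{Completeness}
Put $R:=\C[\hat X]$.

\begin{proposition}\label{p:bound}
The upper bound of $\Sigma_0$ is $R$.
\end{proposition}
\begin{proof}
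By Part 1) of Proposition~\ref{p:marked},
\[
R^\circ:=R[f_i^{-1}\mid i\in\cM]=\C[N]\otimes\C[f_i^{\pm1}\mid i\in\cM].
\]
The $y$-variables~\eqref{eq:yx} are those of the Schubert cell. Hence $x_k$ and its mutation differ from $\tilde x_k$ and its mutation by monomials in the $f_i$. By Theorem~\ref{t:schub} and (C2),
\[
R^\circ=\cL(\Sigma_0)\cap\bigcap_{x_k\text{ mutable}}\cL((\Sigma_0)_{x_k}).
\]
It remains to treat the marked variables. As $\hat X$ is smooth, an element $g\in R^\circ$ lies in $R$ if and only if it has no pole along any component of any $D_i$. By~\eqref{eq:ident}, each component of $D_i$ corresponds to a component of $\{Q_{f_i}=0\}$ in the mutated torus. By Part 4) of Proposition~\ref{p:marked}, all components of $\{Q_{f_i}=0\}$ arise in this way. By~\eqref{eq:crit}, $g$ has no pole along $D_i$ if and only if $g\in\cL((\Sigma_0)_{f_i})$.
\end{proof}

If $X$ is not exceptional, the exchange matrix has full rank, and completeness follows from (C2).

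\subsection{Toric action}
Let $X$ be non-exceptional. The initial variables are $T$-eigenfunctions, and the $y$-variables have weight zero by Lemmas~\ref{l:nondeg} and~\ref{l:div}. By (C4), the action is global. The kernel of the action of $G$ on $X$ is finite, so the rank of the toric action is $\dim T$.

Finally, the highest root of each simple factor of $G$ is a root of $N$. Hence every $j\in I$ occurs in $\bi$, and there are $|I|$ frozen variables. This completes the proof of Theorem~\ref{t:main}. \qed

\subsection{The exceptional spaces}
Let $X$ be exceptional. By (S4) and Proposition~\ref{p:marked}, all $D_i$ are irreducible. The ring $\C[X^\circ]$ is factorial, and its units are the multiples of the $e^\lambda$. So $\operatorname{Pic}X$ is freely generated by $D_{i_0}$, and $\hat X\cong G/[K,K]$ by (S6). Part 1) of Theorem~\ref{t:exc} was proved in Section~\ref{s:compat}.

The exchange matrix need not have full rank now (see Appendix~\ref{s:ex}), so (C2) is not available. We argue by induction over the seeds instead. Call a seed $\Sigma$ \emph{good} if the following conditions hold:
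\begin{enumerate}[a)]
\item Its variables are homogeneous, its monomials of degree zero form a nondegenerate log-canonical lattice, and each $y(\psi)$ is a primitive monomial of degree zero;
\item Its variables lie in $R$ and have pairwise distinct prime divisors $D_\psi$, and $R\subset\cL(\Sigma)$.
\end{enumerate}
The seed $\Sigma_0$ is good, by Theorem~\ref{t:schub}, Lemma~\ref{l:nondeg} and Propositions~\ref{p:marked} and~\ref{p:bound}.

\begin{lemma}
A mutation of a good seed of $\cC(\bi)$ is good.
\end{lemma}
\begin{proof}
Let $\Sigma$ be good. Inverting its mutable variables in $R$ gives $\cL(\Sigma)$. In particular, $\mathbb T(\Sigma)$ is open in $\hat X$, and its quotient by $\C^*$ is open in $X$.

Let $\psi$ be mutable. By (C1) and Proposition~\ref{p:bound}, $\psi'\in R$. So $Q_\psi$ vanishes on $D_\psi$, and $y(\psi)$ is constant there. Lemma~\ref{l:div} applies to the image of $D_\psi$ in $X$. The binomial $Q_\psi$ is irreducible, because $y(\psi)$ is primitive. By~\eqref{eq:ident} and~\eqref{eq:crit},
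\begin{equation}\label{eq:incl}
R\subset\cL(\Sigma_\psi)\qquad\text{for every mutable }\psi .
\end{equation}
Condition a) for $\Sigma_\psi$ follows from Part 2) of Lemma~\ref{l:div}, from (C4), and from the fact that mutation preserves the greatest common divisor of each row of the exchange matrix.

It remains to find the divisor of $\psi'$. On $\mathbb T(\Sigma)$, this function vanishes simply along the irreducible hypersurface $\{Q_\psi=0\}$. It is a unit along $D_\psi$, by~\eqref{eq:ident}. It is also a unit along the divisors of the frozen variables, since none of them divides $Q_\psi$ in $\cL(\Sigma)$.

Suppose that $\psi'$ vanishes along $D_\phi$ for a mutable $\phi\ne\psi$. Then so does $Q_\psi$, and hence $\phi$ does not occur in $Q_\psi$. By~\eqref{eq:ident} for $\phi$, the irreducible binomials $Q_\psi$ and $Q_\phi$ are proportional; call either of them $Q$. So $y(\psi)=y(\phi)^{\pm1}$. By Part 1) of Lemma~\ref{l:div}, the exponents of $\psi$ and $\phi$ are proportional linear forms on the monomials of degree zero. Thus the degree is a linear combination of these two exponents, and all other variables have degree zero.

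Expand $g\in R$ as $g=\sum g_{ab}\,\psi^a\phi^b$, where the $g_{ab}$ are Laurent polynomials in the other variables. By~\eqref{eq:incl}, $Q$ divides $g_{ab}$ whenever $a<0$ or $b<0$. Hence $g\mapsto g_{00}\bmod Q$ is a ring homomorphism. It kills every homogeneous element of nonzero degree. Evaluating at a zero of $Q$, we obtain a $\C^*$-fixed point of $\hat X$. This is impossible, because $\hat X$ is a $\C^*$-torsor over $X$.
\end{proof}

Thus all seeds are good, which gives Parts 3) and 4) of Theorem~\ref{t:exc}. It also shows that $R$ is contained in the upper cluster algebra. The reverse inclusion follows from Proposition~\ref{p:bound}, and this gives Part 2). \qed

\appendix
\section{Selected examples}\label{s:ex}
\subsection{The sphere $\SO_5/\SO_4$}
Here $G=\operatorname{Spin}_5$. The only white node is the long simple root $\alpha_1$, of type II, and $\bi=(1,2,1)$. The pole orders $n_1(\mu_k)$ are $(1,1,2)$. The variables $x_2$ and $x_3$ are frozen, and
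\[
f_1f_1'=x_3+1,\qquad x_1x_1'=x_2^2+x_3 .
\]
Eliminating $x_3$ gives the quadric $f_1f_1'-x_1x_1'+x_2^2=1$.

\subsection{The space $G_2/\SO_4$}
Both nodes have type I. Let $\alpha_1$ be short and $\bi=(1,2,1,2,1,2)$. The pole orders are $(1,3,2,3,1,0)$ along $D_1$ and $(0,0,0,0,0,1)$ along $D_2$. The variables $x_5$ and $x_6$ are frozen, and
\begin{align*}
x_1x_1'&=x_2+x_3f_1,& x_2x_2'&=x_3^3+x_1^3x_4,\\
x_3x_3'&=x_1x_4+x_2x_5,& x_4x_4'&=x_2x_5^3f_2+x_3^3x_6,\\
f_1f_1'&=x_1^2+f_2,& f_2f_2'&=f_1^3x_6^2+x_4^2 .
\end{align*}

\subsection{The exceptional space $\SL_3/\GL_2$}
Both nodes are exceptional. Take $i_0=1$ and $\bi=(1,2,1)$. The pole orders are $(1,1,1)$ along $D_1$ and $(0,1,1)$ along $D_2$. We get $y(f_1)=x_3$, $y(f_2)=x_2$ and $y(x_1)=x_2/x_3$, so the exchange matrix has three rows and rank two. The relations are
\[
f_1f_1'=x_3+1,\qquad f_2f_2'=x_2+\epsilon,\qquad x_1x_1'=x_2+x_3 .
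\]
They present $\hat X=\SL_3/\SL_2$ as the quadric $f_1f_1'+f_2f_2'-x_1x_1'=1+\epsilon$.

\end{document}
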